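\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb{G}_a}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Separating invariants for arbitrary algebraic groups]
{Separating invariants for linear actions of arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that finite separating sets for the representations of a linear algebraic group $G$ over $\overline{\BQ}$ can be computed by an algorithm if and only if the unipotent radical of $G$ has dimension at most one. In characteristic zero, the same condition characterises the groups whose separating invariants admit a degree bound, or a bound on the number of summands involved. For every other group $G$, including $\mathbb{G}_a^2$, the ring of invariants of any representation of any connected group is the pullback of a ring of $G$-invariants.
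\end{abstract}

\maketitle

\section{Introduction}

Many classification problems ask when two vectors in a representation $V$ of a group $G$ are equivalent under the action. Similarity of matrices and equivalence of forms are familiar instances. Invariant theory proposes a uniform test: evaluate the elements of the ring of invariants $\kk[V]^G$ at both vectors and compare. We say that two points are \emph{separated} if some invariant takes different values on them. Throughout, $\kk$ is an algebraically closed field of characteristic zero, groups are linear algebraic groups over $\kk$, and representations are rational and finite dimensional.

When $G$ is reductive, the test can be carried out, since $\kk[V]^G$ is finitely generated and generators can be computed \cite{Derksen}. For other groups finite generation may fail, as Nagata discovered \cite{Nagata}. It fails for $\mathbb{G}_a^3$ \cite{Mukai,Totaro} and, by recent work of Tevelev \cite{Tevelev}, already for $\mathbb{G}_a^2$. The test does not need generators, however. The following weaker notion is enough.

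\begin{Def}[Derksen and Kemper {\cite[Definition 2.3.8]{DerksenKemper}}]
A subset $S\subseteq\kk[V]^G$ is a \emph{separating set} if any two separated points of $V$ are distinguished by an element of $S$. We write $\bsep(G,V)$ for the least $m$ such that the invariants of degree at most $m$ form a separating set.
\end{Def}

Every ring of invariants contains a finite separating set \cite[Theorem 2.3.15]{DerksenKemper}. This raised the hope that separating invariants would give a constructive invariant theory for all groups, and there was evidence in its favour. Dufresne and Kohls \cite{DufresneKohls} wrote down a finite separating set in a ring that is not finitely generated. Building on \cite{ElmerKohls}, Dufresne, Elmer and Sezer \cite{DES} gave an explicit separating set for every $n$-dimensional representation of the additive group $\Ga$. Its elements have degree at most $2n-1$, and each involves at most two indecomposable summands. They pointed out the lack of an algorithm producing separating sets for non-reductive groups. They also asked whether a bound of Domokos and Szab\'o \cite{DomokosSzabo} on the number of summands extends to such groups.

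In this paper we determine exactly which groups admit an algorithm, a degree bound, or a bound on the number of summands. Write $G=R_u(G)\rtimes L$, where $R_u(G)$ is the unipotent radical and $L$ is reductive. We do not assume that $G$ is connected. Already for $\Gm$, a degree bound has to depend on the weights of $V$, so we allow it to depend on the whole restriction of $V$ to $L$. For unipotent $G$ this means a bound in terms of $\dim V$. Our main result is the following.

\begin{theorem}\label{thm-main}
For a linear algebraic group $G$, the following are equivalent:
\begin{enumerate}
\item $\dim R_u(G)\le 1$.
\item $\bsep(G,V)$ is bounded by a number depending only on the isomorphism class of $V$ as a representation of $L$.
\item There is an integer $s$ such that, for every direct sum $V_1\oplus\dots\oplus V_N$ of representations of $G$, the invariants involving at most $s$ summands form a separating set.
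\end{enumerate}
If $\kk=\overline{\BQ}$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item There is an algorithm which computes a finite separating set for any given representation of $G$.
\item There is an algorithm which decides whether two given points of a given representation of $G$ are separated.
\end{enumerate}
\end{theorem}

In (4) and (5) the group is fixed, and a representation is given as a matrix of regular functions on it. For example, given two commuting nilpotent matrices and two vectors, it is undecidable whether some polynomial killed by both of the corresponding derivations distinguishes the vectors. Moreover, in a suitable fixed dimension, the degree needed to distinguish them can be arbitrarily large. For a single nilpotent matrix, \cite{DES} gives an explicit test of linear degree.

All the negative statements come from one source. As soon as $\dim R_u(G)\ge2$, the invariant theory of $G$ contains that of every connected group.

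\begin{theorem}\label{thm-universal}
Suppose that $\dim R_u(G)\ge2$. For every connected linear algebraic group $H$ and every representation $V$ of $H$, there are a representation $\widetilde V$ of $G$ and a morphism $\iota\colon V\to\widetilde V$ such that
\[\iota^*\bigl(\kk[\widetilde V]^G\bigr)=\kk[V]^H.\]
\end{theorem}

This is an analogue for invariants of the theorem of Gelfand and Ponomarev \cite{GelfandPonomarev} that the classification of pairs of commuting nilpotent matrices contains that of arbitrary tuples of matrices. The failure of finite generation for $G$ is a by-product, although for $\mathbb{G}_a^2$ our representations are far larger than the one in \cite{Tevelev}.

Theorem \ref{thm-universal} is proved in section \ref{section-pullback}, using epimorphic subgroups in the sense of Bien and Borel \cite{BienBorel}. Section \ref{section-separating} treats algorithms and degree bounds. Section \ref{section-helly} treats property (3) and answers the two questions with which \cite{DES} ends.

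\section{Pulling back invariants}\label{section-pullback}

Let $V$ and $V'$ be representations of groups $H$ and $H'$. We write $(H,V)\preceq(H',V')$ if there is a morphism $\iota\colon V\to V'$ with $\iota^*(\kk[V']^{H'})=\kk[V]^H$. This relation is transitive. Two points of $V$ are separated exactly when their images under $\iota$ are, and $\iota^*$ takes separating sets to separating sets. We will pass from $H$ to $G$ in several steps. A \emph{cocharacter} of a group is a homomorphism from $\Gm$ to it.

\begin{proposition}\label{prop-tori}
If $H$ is connected, then $(H,V)\preceq(H',V')$ for some group $H'$ generated by the images of finitely many cocharacters.
\end{proposition}

\begin{proof}
We may assume that $H\subseteq GL(V)$. Write $H=R_u(H)\rtimes H_0$ and let $\mathfrak u\subseteq\End(V)$ be the Lie algebra of $R_u(H)$. The subspaces $F^j=\mathfrak u^jV$ are $H$-stable and decrease from $F^0=V$ to zero. Let $\mathcal S$ be the space of polynomials $s(z)=\sum_j s_jz^j$ with $s_j\in F^j$, and put $V'=\mathcal S\oplus\kk^2$.

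The group $H$ acts on the coefficients of $s$ and trivially on $\kk^2$. For $\xi\in\mathfrak u$, let $u_\xi$ act on $\mathcal S$ as multiplication by $\exp(z\xi)$ and trivially on $\kk^2$. The group $\mathrm{Aff}$ of maps $g(z)=\alpha z+\beta$ with $\alpha\neq0$ acts by
\[g\cdot(s,a_0,a_1)=(s\circ g^{-1},a_0,\alpha a_1+\beta a_0).\]
Let $H'\subseteq GL(V')$ be generated by $H_0$ and the groups $u_\xi\mathrm{Aff}\,u_\xi^{-1}$ for $\xi\in\mathfrak u$. Each of these groups is generated by tori. By \cite[Proposition 2.2]{Borel}, $H'$ is closed and is generated by the images of finitely many cocharacters. For $g(z)=z+1$ we have $(u_\xi gu_\xi^{-1})g^{-1}=\exp(\xi)$, so $H'$ contains $H$.

The map $\iota(v)=(v,1,0)$ is $H$-equivariant, and so it pulls $H'$-invariants back to $H$-invariants. Conversely, let $f\in\kk[V]^H$. For large $N$ the function $a_0^Nf(s(a_1/a_0))$ is a polynomial on $V'$. It is fixed by $H_0$, by $\mathrm{Aff}$ and by every $u_\xi$, and it pulls back to $f$.
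\end{proof}

\begin{Def}
Let $U=U_0\oplus U_1$, and let a subspace $M\subseteq\Hom(U_0,U_1)$ act on $U$ by $\xi\cdot(x,y)=(x,y+\xi x)$. Let $T$ be a torus acting on $U_0$ and $U_1$, and suppose there is a character $\chi$ of $T$ such that $t\xi t^{-1}=\chi(t)\xi$ for all $t\in T$ and $\xi\in M$. We then call the pair $(M\rtimes T,U)$ \emph{elementary}.
\end{Def}

The next step is a weighted version of Nagata's construction \cite{Nagata,Mukai}, which turns conditions on the multiplicities of a form into invariance under a vector group. Similar rings occur for toric vector bundles \cite{GHPS}.

\begin{proposition}\label{prop-elementary}
If $H$ is generated by the images of cocharacters $\lambda_1,\dots,\lambda_r$, then $(H,V)\preceq(M\rtimes T,U)$ for an elementary pair, by means of an affine linear map. The torus $T$, the character $\chi$, the $T$-modules $U_0,U_1$ and the dimension of $M$ depend only on the weights of the $\lambda_i$ on $V$, counted with multiplicity.
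\end{proposition}

\begin{proof}
We may assume that the list of cocharacters is closed under inversion. Choose $c\in\BN$ such that all weights of each $t\mapsto t^c\lambda_i(t)$ on $V$ are positive. Let $V_{i,j}$ be the corresponding subspace of weight $j$, and put $V^{i,j}=\bigoplus_{j'\ge j}V_{i,j'}$. In particular $V^{i,1}=V$. Let $U_0=\kk^{2r}$, with coordinates $\alpha_i,\beta_i$, and set
\[U_1=\bigoplus_{i=1}^r\bigoplus_{j\ge1}V^{i,j},\qquad
M=\Bigl\{(\xi_{i,j})\in U_1 \Bigm| \sum_i\xi_{i,1}=0\Bigr\}.\]
We embed $M$ in $\Hom(U_0,U_1)$ by letting it act as
\[y_{i,j}\longmapsto y_{i,j}+\beta_i\xi_{i,j}-\alpha_i\xi_{i,j+1}.\]
Put $T=\mathbb{G}_m^r$ and $\chi(t)=(t_1\cdots t_r)^{-c}$. Let $t\in T$ multiply $\alpha_i$ and $\beta_i$ by $t_i$, and $y_{i,j}$ by $t_i\chi(t)$. This is an elementary pair. Define $\iota(v)$ by setting all $\alpha_i=0$, all $\beta_i=1$, $y_{1,1}=v$, and all other $y_{i,j}=0$.

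On the open set where $\beta_1\cdots\beta_r\neq0$, the equations $y_{i,j}=\beta_i\eta_{i,j}-\alpha_i\eta_{i,j+1}$ define new coordinates $(\alpha,\beta,\eta)$, with $\eta\in U_1$. The group $M$ acts by translating $\eta$. Its invariants on this open set are therefore the polynomials in $\alpha_i$, $\beta_i^{\pm1}$ and the coordinates of
\[\omega:=\sum_i\eta_{i,1}=\sum_{i,j}\alpha_i^{j-1}\beta_i^{-j}y_{i,j}\in V.\]
Since $T$ multiplies $\omega$ by $\chi$, the ring $\kk[U]^{M\rtimes T}$ is spanned by those functions
\[F=\sum_{a\in\BN^r}f_a(\omega)\prod_i\alpha_i^{a_i}\beta_i^{cm-a_i}\]
which are polynomials on $U$. Here $m\ge0$ and each $f_a\in\kk[V]$ is homogeneous of degree $m$. Note that $\iota^*F=f_0$.

Suppose that $F$ is a polynomial. Give $\alpha_i$, $\beta_i$ and $y_{i,j}$ the degrees $1$, $0$ and $1-j$, respectively. Then $\omega$ has degree zero, so $(\beta_1\cdots\beta_r)^{cm}f_0(\omega)$ is the degree zero component of $F$, and is a polynomial too. Fix $i$ and $v\in V$. Substitute $\alpha_i=1$ and $\beta_i=t^{-1}$, and let $y_{i,j}$ be the component of $v$ in $V_{i,j}$. For $i'\ne i$ put $\beta_{i'}=1$ and $y_{i',j}=0$. Then $\omega=t^c\lambda_i(t)v$, and we find that $f_0(\lambda_i(t)v)$ is a polynomial in $t^{-1}$. The same holds for $\lambda_i^{-1}$, so it does not depend on $t$. Hence $f_0\in\kk[V]^H$.

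Conversely, let $f\in\kk[V]^H$ be homogeneous of degree $m$. Fix $i$, and choose coordinates on $V$ adapted to $V=\bigoplus_jV_{i,j}$. A coordinate belonging to $V_{i,j}$, evaluated at $\omega$, has a pole of order at most $j$ along $\beta_i=0$, because $y_{i,j'}$ has no component in $V_{i,j}$ for $j'>j$. Every monomial of $f$ has total weight $cm$, so $f(\omega)$ has a pole of order at most $cm$ there. Thus $(\beta_1\cdots\beta_r)^{cm}f(\omega)$ is an invariant polynomial which pulls back to $f$.
\end{proof}

We now have to obtain a vector group $M$ of large dimension from a small group. A homomorphism $\rho\colon P\to\Gamma$ is called \emph{epimorphic} if the only regular functions on $\Gamma$ invariant under right translation by $\rho(P)$ are the constants. By considering matrix coefficients, one sees that this holds if and only if $P$ and $\Gamma$ have the same fixed vectors in every representation of $\Gamma$; see \cite{BienBorel}. The following criterion is modelled on the classical fact that the universal vector extension of an abelian variety has only constant regular functions. All cocycles are morphisms of varieties.

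\begin{proposition}\label{prop-epi}
Let $\rho\colon P\to\Gamma$ be epimorphic, let $N$ be a representation of $\Gamma$, and let $c\colon P\to N$ be a cocycle. Suppose that for every simple quotient $\pi\colon N\to S$ of $\Gamma$-modules, $H^1(\Gamma,S)=0$ and $\pi\circ c$ is not a coboundary. Then $(c,\rho)\colon P\to N\rtimes\Gamma$ is epimorphic.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the algebra of regular functions on $N\rtimes\Gamma$ satisfying
\[F(n+\gamma c(p),\gamma\rho(p))=F(n,\gamma)\quad\text{for all }p\in P.\]
The part of $F\in\mathcal R$ of highest degree in $n$ is invariant under $\gamma\mapsto\gamma\rho(p)$, and so does not depend on $\gamma$. The algebra $\mathcal R$ is stable under left translations, and hence under differentiation with respect to $n$.

Suppose that $\mathcal R\ne\kk$. Differentiating a non-constant element, we obtain an element $\varphi(n)+g(\gamma)$ of $\mathcal R$ with $0\neq\varphi\in N^*$. The linear forms which occur in this way, together with zero, form a $\Gamma$-submodule of $N^*$. Choose a simple submodule of it, and let $\pi\colon N\to S$ be the dual quotient. Choosing a function $g$ for each element of a basis of $S^*$, we get a morphism $\theta\colon\Gamma\to S$ with $\theta(1)=0$ and
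\[\theta(\gamma\rho(p))+\gamma\pi(c(p))=\theta(\gamma).\]
For fixed $\gamma_0$, this equation shows that $\theta(\gamma_0\gamma)-\gamma_0\theta(\gamma)$ is invariant under $\gamma\mapsto\gamma\rho(p)$. It is therefore constant, equal to $\theta(\gamma_0)$. So $\theta$ is a cocycle of $\Gamma$, and hence a coboundary. Then $\pi\circ c=-\theta\circ\rho$ is a coboundary, a contradiction.
\end{proof}

For the rest of this section, $W$ is a vector space of dimension $d\ge2$ and
\[P:=W\rtimes GL(W).\]
Let $\Gm\subseteq GL(W)$ be the group of scalars. Then $Q:=W\rtimes\Gm$ is the kernel of $P\to PGL(W)$.

\begin{proposition}\label{prop-key}
For each $\mu$ there are a representation $Y$ of $P$ and vectors $b\in Y$, $z\in Y^*$ with the following property. For every elementary pair $(M\rtimes T,U)$ with $\dim M=\mu$, there is a linear action of $P\times T$ on
\[\widetilde U=U_0\oplus(U_1\otimes Y)\oplus Y^*\]
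such that the map $\iota(x,y)=(x,y\otimes b,z)$ satisfies
\[\iota^*\bigl(\kk[\widetilde U]^{W\times T}\bigr)=\kk[U]^{M\rtimes T}.\]
The action of $GL(W)\times T$ depends only on $\mu$, $\chi$ and the $T$-modules $U_0,U_1$. The subspace $Y^*$ is $P$-stable, and so is $U_0'\oplus(U_1'\otimes Y)$ whenever $U_0'\subseteq U_0$ and $U_1'\subseteq U_1$ satisfy $MU_0'\subseteq U_1'$.
\end{proposition}

\begin{proof}
We construct epimorphic homomorphisms from $P$ to three successively larger groups $\Gamma_0$, $\Gamma_1$ and $\Gamma$, and then let $\Gamma$ act on $\widetilde U$.

\emph{The group $\Gamma_0$.} Identify $P$ with the parabolic subgroup of $PGL_{d+1}=PGL(W\oplus\kk)$ formed by the matrices $\left(\begin{smallmatrix}g&w\\0&1\end{smallmatrix}\right)$. This gives a homomorphism
\[P\longrightarrow\Gamma_0:=PGL(W)\times PGL_{d+1}.\]
Let $A_\lambda$ be the simple $PGL_{d+1}$-module with highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_{d+1})$, where $\sum\lambda_i=0$. The cohomology of $W$ agrees with that of its Lie algebra, and $H^i(P,-)=H^i(W,-)^{GL(W)}$; see \cite{Hochschild}. By Kostant's theorem \cite[Theorem 5.14]{Kostant}, for $i=0,1,2$ the $GL(W)$-module $H^i(W,A_\lambda)$ is simple, with the following highest weight.
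\[
\begin{array}{c||c|c}
i&\text{highest weight}&\text{weight of }\Gm\\ \hline\hline
0&(\lambda_1,\dots,\lambda_d)&-\lambda_{d+1}\\ \hline
1&(\lambda_1,\dots,\lambda_{d-1},\lambda_{d+1}-1)&-\lambda_d-1\\ \hline
2&(\lambda_1,\dots,\lambda_{d-2},\lambda_d-1,\lambda_{d+1}-1)&-\lambda_{d-1}-2
\end{array}
\]
The first row shows that $A_\lambda^Q=0$ for $\lambda\ne0$. A $P$-fixed vector in a $\Gamma_0$-module is therefore fixed by $PGL_{d+1}$. As $P$ maps onto $PGL(W)$, it is fixed by $\Gamma_0$. So $P\to\Gamma_0$ is epimorphic.

Let $\Lambda$ be the set of highest weights with $\lambda_d=-1$. For $\lambda\in\Lambda$, the space $C_\lambda=H^1(W,A_\lambda)$ is a simple $PGL(W)$-module, and $B_\lambda=C_\lambda^*\otimes A_\lambda$ is a simple $\Gamma_0$-module. Since $\lambda_{d-1}\ge-1$, the table gives
\begin{equation}\label{eq-cohomology}
H^1(P,B_\lambda)=\kk,\qquad H^2(P,B_\lambda)=0.
\end{equation}
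Because $d\ge2$, the set $\Lambda$ contains
\[\nu=\bigl((d-1)s,\dots,2s,s,-1,1-\tbinom d2s\bigr)\]
for all large $s$. In particular it is infinite. Choose $\mu$ distinct elements of $\Lambda$, and call the corresponding $\Gamma_0$-modules $B_1,\dots,B_\mu$.

Put $B=B_\nu$. As $s$ grows, the highest weight of $B$ moves arbitrarily far from every wall of the Weyl chamber of $\Gamma_0$. For large $s$, Weyl's character formula then shows that the multiplicity of $B$ in $B\otimes B_j$ is the dimension of the zero weight space of $B_j$. This is positive, as $\Gamma_0$ is of adjoint type. We can thus fix $s$ such that, for every $j$, we have $B\not\cong B_j$ and there is a surjective $\Gamma_0$-map $m_j\colon B\otimes B_j\to B$.

\emph{The group $\Gamma_1$.} Put $\Gamma_1=B\rtimes\Gamma_0$. By \eqref{eq-cohomology} there is a cocycle $P\to B$ which is not a coboundary. Since $GL(W)$ is reductive, we may take it to vanish on $GL(W)$. Since $\Gamma_0$ is reductive, Proposition \ref{prop-epi} shows that the resulting map $P\to\Gamma_1$ is epimorphic. We make
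\[Y=B\oplus B_1\oplus\dots\oplus B_\mu\]
a $\Gamma_1$-module, and hence a $P$-module, by letting $n\in B\subseteq\Gamma_1$ act as
\[(b_0,b_1,\dots,b_\mu)\longmapsto\Bigl(b_0+\sum_jm_j(n\otimes b_j),b_1,\dots,b_\mu\Bigr).\]
Each $Y_j=B\oplus B_j$ is a submodule, and there is an exact sequence $0\to B\to Y_j\to B_j\to0$. By \eqref{eq-cohomology} there is a cocycle $c_j\colon P\to Y_j$ whose class in $H^1(P,B_j)$ is non-zero. Again we take it to vanish on $GL(W)$.

\emph{The group $\Gamma$.} Let $\xi_1,\dots,\xi_\mu$ be a basis of $M$, and put
\[N=\bigoplus_j\xi_j\otimes Y_j\subseteq M\otimes Y,\qquad c=\sum_j\xi_j\otimes c_j,\qquad\Gamma=N\rtimes\Gamma_1.\]
Observe that $N$ contains $M\otimes B$. The unipotent radical of $\Gamma_1$ acts trivially on every simple module, and each $m_j$ is surjective. Hence every simple quotient of $N$ factors through $N/(M\otimes B)\cong\bigoplus_jB_j$. As the $B_j$ are pairwise non-isomorphic, the quotient is the projection onto one of them. The class of $c$ in $H^1(P,B_j)$ is non-zero, while
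\[H^1(\Gamma_1,B_j)=\Hom_{\Gamma_0}(B,B_j)=0.\]
By Proposition \ref{prop-epi}, $c$ defines an epimorphic map $P\to\Gamma$. It sends $GL(W)$ into $\Gamma_0$.

Let $K$ be the kernel of $\Gamma\to PGL(W)$. It contains $N$ and $PGL_{d+1}$. We claim that
\begin{equation}\label{eq-QK}
Z^Q=Z^K\quad\text{for every representation $Z$ of }\Gamma.
\end{equation}
Indeed, $Z^Q$ is a module for $P/Q=PGL(W)$, and we may regard it as a $\Gamma$-module through $\Gamma/K$. The inclusion $Z^Q\to Z$ is then a $P$-fixed vector of the $\Gamma$-module $\Hom(Z^Q,Z)$. So it is $\Gamma$-equivariant, and $Z^Q\subseteq Z^K$. The other inclusion holds because $Q$ maps into $K$.

\emph{The action on $\widetilde U$.} Let $\Gamma_1$ act through $Y$ and $Y^*$, and trivially on $U_0$ and $U_1$. Regard $N$ as a subspace of $\Hom(U_0,U_1\otimes Y)$, and let $n\in N$ and $t\in T$ act by
\[n\cdot(x,\tilde y,z')=(x,\tilde y+nx,z'),\qquad
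t\cdot(x,\tilde y,z')=\bigl(tx,\chi(t)^{-1}(t\otimes1)\tilde y,\chi(t)z'\bigr).\]
Since $t\xi=\chi(t)\xi t$ for $\xi\in M$, this defines an action of $\Gamma\times T$, and hence of $P\times T$. The last two assertions of the proposition are clear from these formulas.

Every root of $PGL_{d+1}$ is a weight of $A_\nu$. Choose a non-zero $b\in B\subseteq Y$ of weight $\varepsilon_1-\varepsilon_2$ for the diagonal torus of $PGL_{d+1}$, and choose $z\in Y^*$ of the opposite weight with $z(b)=1$. As $d\ge2$, this root is trivial on $\Gm=\{\diag(a,\dots,a,1)\}$. Hence $\Gm$ fixes every point of $\iota(U)$.

If $f\in\kk[U]^{M\rtimes T}$, then the function $f(x,(1\otimes z')\tilde y)$ on $\widetilde U$ is invariant under $\Gamma\times T$ and pulls back to $f$. Conversely, let $F\in\kk[\widetilde U]^{W\times T}$. The group $\Gm$ normalises $W\times T$, and replacing $F$ by its component of $\Gm$-weight zero does not change $\iota^*F$. We may thus assume that $F$ is fixed by $Q$. By \eqref{eq-QK} it is then fixed by $K$. Invariance under $M\otimes b\subseteq K$ shows that $\iota^*F$ is $M$-invariant. Applying first $t\in T$ and then $\diag(\chi(t),1,\dots,1)\in K$, we also get
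\[F(x,y\otimes b,z)=F\bigl(tx,\chi(t)^{-1}ty\otimes b,\chi(t)z\bigr)=F(tx,ty\otimes b,z).\]
So $\iota^*F$ is $T$-invariant.
\end{proof}

It remains to remove the torus and to pass from $W$ to $G$.

\begin{proposition}\label{prop-remove}
\begin{enumerate}[(a)]
\item For every representation $\widetilde U$ of $P\times T$ there is a representation $V'$ of $P$ such that $(W\times T,\widetilde U)\preceq(W,V')$. The $GL(W)$-module $V'$ and the degree of the morphism depend only on $\widetilde U$ as a $GL(W)\times T$-module.
\item Let $G\to P$ be a homomorphism whose image contains $W$, and let $V'$ be a representation of $P$. Let $P$ act on $E=\End(W)\oplus\kk$ through $GL(W)$, by $h\cdot(g,\delta)=(hg,\delta/\det h)$. Then $(W,V')\preceq(G,E\oplus V')$ by means of $v\mapsto(\mathrm{id},1,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\widetilde U=\bigoplus_j\widetilde U_j$ be the decomposition into $T$-weight spaces, with weights $\chi_j$. The summands are $P$-stable. For a tuple $a=(a_j)$ of non-negative integers, write $\widetilde U^{a}=\bigotimes_j\widetilde U_j^{\otimes a_j}$ and $u^{a}=\bigotimes_ju_j^{\otimes a_j}$. By Gordan's lemma, the monoid $\mathcal A$ of tuples with $\sum a_j\chi_j=0$ has a finite generating set $\mathcal A_0$. Put
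\[V'=\bigoplus_{a\in\mathcal A_0}\widetilde U^{a},\qquad\iota(u)=(u^{a})_{a\in\mathcal A_0}.\]
This map is $W$-equivariant and constant on $T$-orbits, so it pulls $W$-invariants back to $W\times T$-invariants. Conversely, $\kk[\widetilde U]^{W\times T}$ is spanned by multihomogeneous $W$-invariants $f$ with multidegree $a\in\mathcal A$. By polarisation, $f(u)=\hat f(u^{a})$ for a $W$-invariant linear form $\hat f$ on $\widetilde U^{a}$. Write $a=a^{(1)}+\dots+a^{(r)}$ with $a^{(i)}\in\mathcal A_0$. Then $\hat f(v_{a^{(1)}}\otimes\dots\otimes v_{a^{(r)}})$ is a $W$-invariant on $V'$ which pulls back to $f$.

(b) As $W$ acts trivially on $E$, every $G$-invariant pulls back to a $W$-invariant. If $f\in\kk[V']^W$, then $(\delta\det g)^Nf(g^{-1}v)$ is a polynomial in $(g,\delta,v)$ for large $N$. It is $P$-invariant and pulls back to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}]
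Let $W$ be the abelianisation of $R_u(G)$. It is a vector space on which $L$ acts linearly. A nilpotent Lie algebra is generated by any lift of its abelianisation, so $\dim R_u(G)\ge2$ implies $\dim W\ge2$. We obtain a homomorphism $G=R_u(G)\rtimes L\to P$ whose image contains $W$. Propositions \ref{prop-tori}, \ref{prop-elementary}, \ref{prop-key} and \ref{prop-remove}, applied in this order, give $(H,V)\preceq(G,\widetilde V)$.
\end{proof}

\section{Separating sets}\label{section-separating}

In view of Theorem \ref{thm-universal}, we may look for bad behaviour among any groups we like. We use row and column operations on matrices with non-commuting entries. The underlying idea, that modules over an algebra give determinantal invariants, comes from the theory of semi-invariants of quivers \cite{DerksenWeyman,SchofieldVdB,IOTW}. Our way of recording quadratic relations in a triangular algebra is close to \cite{NRS}.

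Let $X$ be a finite dimensional vector space with a distinguished element $e$. Let $R\subseteq X\otimes X$ be a subspace containing $e\otimes w-w\otimes e$ for all $w\in X$. Put $X_2=(X\otimes X)/R$, and write $ww'$ for the class of $w\otimes w'$. The product of two matrices over $X$ is then a matrix over $X_2$. When $w\in X$ appears where an element of $X_2$ is expected, it stands for $ew$. A \emph{solution of $R$ of size $n\ge1$} is a linear map $\rho\colon X\to\Mat_n(\kk)$ such that $\rho(e)$ is the identity and $w\otimes w'\mapsto\rho(w)\rho(w')$ vanishes on $R$. We also write $\rho$ for the induced map on $X_2$.

Let $V_R$ be the space of $4\times4$ matrices whose first two rows have entries in $X$ and whose last two rows have entries in $X_2$. The group
\[H_X=\left\{\begin{pmatrix}\gamma&0\\q&\gamma'\end{pmatrix}\;\middle|\;\gamma,\gamma'\in GL_2,\ \det(\gamma\gamma')=1,\ q\in\Mat_2(X)\right\}\times SL_4\]
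acts on $V_R$ by left and right multiplication. Put $I=\diag(e,e)$, and let $E_{ij}$ be the $2\times2$ matrix units.

\begin{proposition}\label{prop-psi}
A solution $\rho$ of $R$ of size $n$ defines a homogeneous invariant $v\mapsto\det\rho(v)$ in $\kk[V_R]^{H_X}$ of degree $4n$. Conversely, let $f\in\kk[V_R]^{H_X}$ be non-zero and homogeneous of positive degree. Then $\deg f=4n$ for some $n\geq1$, and the polynomial $\psi(s)=f(\diag(I,s))$ on $\Mat_2(X_2)$ has the following properties:
\begin{enumerate}[(a)]
\item $\psi(\gamma s\gamma')=\det(\gamma\gamma')^n\psi(s)$ for $\gamma,\gamma'\in GL_2$. The value of $\psi$ at a triangular matrix depends only on its diagonal.
\item $\psi(qq')=\psi(q'q)$ for all $q,q'\in\Mat_2(X)$.
\item If $q'=I+wE_{12}$ with $w\in X$, then $\psi(qq')=\psi(q'q)=\psi(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from the multiplicativity of the determinant of $4n\times4n$ matrices. Invariance under the centre of $SL_4$ forces $\deg f=4n$. By homogeneity, multiplying on the right by an element of $GL_4$, or on the left by an element of $GL_2\times GL_2$, multiplies $f$ by the $n$th power of the determinant. In particular, $f$ is invariant under conjugation by diagonal matrices. Passing to a limit gives (a). It also shows that $f$ does not depend on the upper right $2\times2$ block when the lower left block is zero.

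Put $\Phi(q,s)=f(\diag(q,s))$. For $q,q',q''\in\Mat_2(X)$, a row operation followed by a signed exchange of the two block columns gives
\[f\begin{pmatrix}q&q''\\0&q'q''\end{pmatrix}
=f\begin{pmatrix}q&q''\\-q'q&0\end{pmatrix}
=f\begin{pmatrix}q''&-q\\0&q'q\end{pmatrix}.\]
That is, $\Phi(q,q'q'')=\Phi(q'',q'q)$. We use this three times, together with the fact that $I$ commutes with every matrix over $X$:
\[\Phi(I,q'q)=\Phi(q,q'I)=\Phi(q,Iq')=\Phi(q',Iq)=\Phi(q',qI)=\Phi(I,qq').\]
This proves (b). In (c), the matrix $q'I$ is triangular with the same diagonal as $II$. By the limit argument above,
\[\psi(q'q)=\Phi(q,q'I)=\Phi(q,II)=\Phi(I,Iq)=\psi(q).\qedhere\]
\end{proof}

A \emph{two-counter machine} has two counters with values in $\BN$ and finitely many states, including an initial state and a halting state. Every state other than the halting state carries one instruction, of one of two kinds. The first kind increases a specified counter by one and passes to a specified state. The second kind passes to one state if a specified counter is zero, and otherwise decreases that counter by one and passes to another state. It is undecidable whether a given machine halts when started with both counters zero \cite[Chapter 14]{Minsky}.

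\begin{proposition}\label{prop-machine}
From a two-counter machine one can compute $X$, $e$ and $R$, defined over $\BQ$, such that the machine halts if and only if the points $\diag(I,I)$ and $0$ of $V_R$ are separated by $H_X$-invariants.
\end{proposition}

\begin{proof}
We first translate halting into linear equations for polynomials. Identify the vector space spanned by all configurations with a direct sum of copies of $\kk[x,y]$, one for each state, where the counter values $(j,k)$ correspond to $x^jy^k$. Let $\Theta$ be the linear map which sends each configuration to its successor and halting configurations to zero. Let $\delta$ be the initial configuration. If the machine halts, the sum $h$ of the configurations it visits satisfies
\[h-\Theta h=\delta.\]
If it does not halt, this equation has no solution. Indeed, the linear form which adds up the coefficients of the configurations from which the machine never halts is $\Theta$-invariant, and takes the value $1$ at $\delta$.

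An instruction increasing the first counter multiplies a polynomial by $x$. An instruction testing it writes a polynomial as $h'+xh''$ with $h'\in\kk[y]$, and sends $h'$ and $h''$ to the two next states. The second counter is similar. After introducing auxiliary unknowns, our equation becomes a finite system $\Sigma$ of conditions on $h_0,\dots,h_r\in\kk[x,y]$. It consists of $h_0=1$ and of conditions of the other kinds in the left column below.

Let $X$ have the basis $e,a,a',b,b',c,u,v$ and $p_i,p_i',p_i''$ for $0\le i\le r$. Let $R$ be spanned by the relations $ew=we$, the relations
\[a'a-aa'=a,\qquad b'b-bb'=b,\qquad cp_i=p_i',\qquad p_ic=p_i'',\]
and, for each condition in $\Sigma$, the relations in the right column.
\[
\begin{array}{c||c}
\text{condition}&\text{relations}\\ \hline\hline
h_0=1&ap_0=0,\quad p_0b=0,\quad p_0'=e+uv-vu\\ \hline
\sum_i k_ih_i=0\quad(k_i\in\BZ)&\sum_i k_ip_i=0\\ \hline
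h_j=xh_i&ap_j=p_i,\quad cp_j=0\\ \hline
h_j=yh_i&p_jb=p_i,\quad p_jc=0\\ \hline
h_i\in\kk[y]&ap_i=0\\ \hline
h_i\in\kk[x]&p_ib=0
\end{array}
\]

Suppose that $\Sigma$ has a solution. Take $n$ larger than the degree of every $h_i$, and let $\mathsf E_{j,k}$, for $0\le j,k<n$, be the $n\times n$ matrix units. Let the $(j,k)$ entry of $\rho(p_i)$ be $n$ times the coefficient of $x^jy^k$ in $h_i$. Let $\rho(e)$ be the identity, and put
\begin{gather*}
\rho(a)=\sum_j\mathsf E_{j,j+1},\qquad\rho(b)=\rho(v)=\sum_j\mathsf E_{j+1,j},\qquad\rho(c)=\mathsf E_{0,0},\\
\rho(b')=-\rho(a')=\sum_jj\,\mathsf E_{j,j},\qquad\rho(u)=\sum_j(n-1-j)\mathsf E_{j,j+1}.
\end{gather*}
Define $\rho(p_i')=\rho(c)\rho(p_i)$ and $\rho(p_i'')=\rho(p_i)\rho(c)$. Left multiplication by $\rho(a)$ shifts rows up, right multiplication by $\rho(b)$ shifts columns to the left, and $[\rho(u),\rho(v)]=n\mathsf E_{0,0}-\rho(e)$. So $\rho$ is a solution of $R$. The invariant $\det\rho$ takes the value $1$ at $\diag(I,I)$ and vanishes at $0$.

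Conversely, suppose that the two points are separated. Then Proposition \ref{prop-psi} provides $n\ge1$ and $\psi$ with $\psi(I)=1$. Write $d\psi_s$ for the differential of $\psi$ at $s$. We need two consequences of (b).

First, take $q=\diag(e-xa,w)$ and $q'=\diag(e+ta',e)$, with $x,t\in\kk$ and $w\in X$. Then $qq'-q'q=txaE_{11}$. Differentiating (b) at $t=0$ gives $x\,d\psi_q(aE_{11})=0$. Together with the same argument for $b$, this shows that, for all $w\in X$,
\begin{equation}\label{eq-independent}
\begin{gathered}
\psi(\diag(e-xa,w))\text{ is independent of }x,\\
\psi(\diag(w,e-yb))\text{ is independent of }y.
\end{gathered}
\end{equation}
Second, take $q=I+tuE_{22}$ and $q'=I+t'vE_{22}$. Comparing the coefficients of $tt'$ in (b) gives
\begin{equation}\label{eq-commutator}
d\psi_I\bigl((uv-vu)E_{22}\bigr)=0.
\end{equation}

Now put
\[\Delta=\begin{pmatrix}e-xa&0\\-c&e-yb\end{pmatrix},\qquad
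\ell_{jk}(w)=d\psi_\Delta(wE_{jk})\in\kk[x,y]\quad\text{for }w\in X_2.\]
We claim that the polynomials $h_i=\ell_{12}(p_i)/n$ solve $\Sigma$. Apply (c) with $q=\Delta$ and $q'=I+tp_iE_{12}$, and differentiate at $t=0$. The two orders of multiplication give
\begin{equation}\label{eq-recursion}
nh_i=x\,\ell_{12}(ap_i)+\ell_{22}(cp_i),\qquad nh_i=y\,\ell_{12}(p_ib)+\ell_{11}(p_ic).
\end{equation}
The conditions $\sum k_ih_i=0$ hold by linearity, and the conditions $h_j=xh_i$ and $h_j=yh_i$ follow from \eqref{eq-recursion}.

Since $\Delta$ is triangular, (a) shows that
\[\ell_{22}(cp_i)=\frac{d}{dt}\Big|_{t=0}\psi\bigl(\diag(e-xa,e-yb+tp_i')\bigr).\]
This lies in $\kk[y]$ by \eqref{eq-independent}. In the same way $\ell_{11}(p_ic)\in\kk[x]$. By \eqref{eq-recursion}, the relation $ap_i=0$ therefore implies $h_i\in\kk[y]$, and the relation $p_ib=0$ implies $h_i\in\kk[x]$. In particular $h_0$ is constant. Evaluating at $x=y=0$ and using \eqref{eq-commutator} and (a), we find
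\[nh_0=d\psi_I(p_0'E_{22})=d\psi_I(eE_{22})=n.\]
Thus $\Sigma$ has a solution, and the machine halts.
\end{proof}

For the groups with a small unipotent radical we use Roberts' isomorphism, as \cite{DES} does for $\Ga$. We include the standard argument, keeping track of $L$.

\begin{proposition}\label{prop-roberts}
Suppose that $\dim R_u(G)\le1$. There are a reductive group $G'\supseteq G$, a representation $Z$ of $G'$ and a point $z_0\in Z$ with the following property: every representation $V$ of $G$ extends to $G'$, and $f\mapsto f(\cdot,z_0)$ is an isomorphism $\kk[V\oplus Z]^{G'}\to\kk[V]^G$. Moreover, only finitely many isomorphism classes of representations of $G$ have a given restriction to $L$.
\end{proposition}

\begin{proof}
If $G$ is reductive, take $G'=G$ and $Z=0$. Otherwise $G=\Ga\rtimes L$, where $L$ acts on $\Ga$ by a character $\chi$. Let $l\in L$ act on $Z=\kk^2$ as $\diag(1,\chi(l)^{-1})$, and on $SL_2$ by conjugation with this matrix. Put $G'=SL_2\rtimes L$ and $z_0=(1,0)$. The stabiliser of $z_0$ is isomorphic to $G$, and we identify the two.

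Let $D$ be the nilpotent operator by which $\Ga$ acts on $V$, so that $lDl^{-1}=\chi(l)D$. For $j\ge0$, choose an $L$-stable complement $M_j$ to $\ker D^j+D(\ker D^{j+2})$ in $\ker D^{j+1}$. As in the construction of the Jordan form, $V=\bigoplus_j\bigoplus_{i=0}^jD^iM_j$. Hence
\[V\cong\bigoplus_j(M_j\otimes\chi^j)\otimes S^j(Z)\]
as a $G$-module, and the right hand side is a $G'$-module. The $M_j$ are $L$-submodules of $V$ and vanish for $j\ge\dim V$, which proves the last assertion. Finally, $G'/G\cong Z\setminus\{0\}$, so $\kk[V]^G$ is the ring of $G'$-invariant regular functions on $V\times(Z\setminus\{0\})$. These extend to $V\oplus Z$, since the complement has codimension two.
\end{proof}

We can now prove all of Theorem \ref{thm-main} except for the part concerning property (3).

\begin{proof}[Proof of the equivalence of (1), (2), (4) and (5) in Theorem \ref{thm-main}]
Assume (1). The last assertion of Proposition \ref{prop-roberts} gives (2). The extension of $V$ to $G'$ can be computed by linear algebra. Derksen's algorithm \cite{Derksen} then computes generators of $\kk[V\oplus Z]^{G'}$, and hence of $\kk[V]^G$. This gives (4), and (4) implies (5).

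Now assume that $\dim R_u(G)\ge2$. The group $H_X$ is generated by its diagonal torus and by one-parameter groups of elementary matrices, whose off-diagonal entry is a multiple of $1$ or of a basis vector of $X$. The torus acts on each of these groups by a non-trivial character. So $H_X$ is generated by the images of an explicit finite list of cocharacters: a basis of the cocharacters of the diagonal torus, together with their conjugates by one non-trivial rational element of each of the one-parameter groups. Applying Propositions \ref{prop-elementary}, \ref{prop-key} and \ref{prop-remove} to this list, we get a representation $\widetilde V_R$ of $G$ and a morphism $\iota_R\colon V_R\to\widetilde V_R$ with
\[\iota_R^*\bigl(\kk[\widetilde V_R]^G\bigr)=\kk[V_R]^{H_X}.\]

This construction is effective. Proposition \ref{prop-elementary} is given by explicit formulas. In Proposition \ref{prop-key}, the modules $B_\lambda$ and the maps $m_j$ are found by linear algebra over $\BQ$, increasing $s$ until the maps exist. The cocycles are obtained by integrating $GL(W)$-invariant cocycles of the Lie algebra of $W$, which are also found by linear algebra. Proposition \ref{prop-remove} requires only generators of the monoid of non-negative solutions of a system of linear equations over $\BZ$. By Proposition \ref{prop-machine}, an algorithm as in (5), applied to $\iota_R(\diag(I,I))$ and $\iota_R(0)$, would therefore solve the halting problem. So (5) fails, and with it (4).

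To see that (2) fails, let $X$ have the basis $e,a,b$, and let $\zeta$ be a root of unity of order $m$. Let $R$ be spanned by the relations $ea=ae$, $eb=be$ and $ab=\zeta ba$. Then $\dim X_2=6$, so the weights of our cocharacters on $V_R$ do not depend on $\zeta$. By Propositions \ref{prop-elementary}, \ref{prop-key} and \ref{prop-remove}, neither does the $GL(W)$-module $\widetilde V_R$, and the degree of $\iota_R$ is bounded by a constant $C$. As $L$ acts through $GL(W)$, the representations $\widetilde V_R$ are all isomorphic as $L$-modules.

Put $q=\diag(a,e)$, $q'=\diag(b,e)$ and $v=\diag(I,qq')$. A cyclic permutation matrix and $\diag(1,\zeta,\dots,\zeta^{m-1})$ give a solution of $R$ in which $a$ and $b$ are invertible. So $v$ and $0$ are separated. If a homogeneous invariant of degree $4n>0$ does not vanish at $v$, then Proposition \ref{prop-psi} gives
\[0\ne\psi(qq')=\psi\bigl(\diag(\zeta,1)\,q'q\bigr)=\zeta^n\psi(q'q)=\zeta^n\psi(qq'),\]
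and so $m$ divides $n$. It follows that $\bsep(G,\widetilde V_R)\ge4m/C$, which is unbounded.
\end{proof}

\section{A note on Helly dimension}\label{section-helly}

Property (3) is related to the following notions.

\begin{Def}[see \cite{DomokosSzabo}]
The \emph{Helly dimension} $\kappa(G)$ is the least $s$ such that finitely many closed cosets in $G$ have a common point whenever any $s$ of them do. The number $\sigma(G)$ is the least $s$ such that, on every finite product of affine $G$-varieties, the invariants depending on at most $s$ factors form a separating set. If there is no such $s$, the value is $\infty$.
\end{Def}

Domokos and Szab\'o prove that $\kappa(G)$ is finite for every linear algebraic group in characteristic zero. For reductive $G$ they prove that $\sigma(G)\le\kappa(G)+\delta(G)$ \cite[Lemma 5.9]{DomokosSzabo}. Here $\delta(G)$ is the number of factors needed to project a closed orbit onto a closed orbit of the same dimension. It is at most $\dim G$ when $G$ is unipotent \cite[Section 5]{DomokosSzabo}.

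Two questions are raised in \cite[Section 3]{DES}. Does this inequality hold for non-reductive groups? Do two factors suffice for products of arbitrary affine $\Ga$-varieties? The next theorem completes the proof of Theorem \ref{thm-main}. It shows that the answer to the first question is no, for every unipotent group of dimension at least two, and that the answer to the second is yes.

\begin{theorem}\label{thm-helly}
The number $\sigma(G)$ is the least $s$ for which property (3) of Theorem \ref{thm-main} holds. It is finite if and only if $\dim R_u(G)\le1$. Moreover, $\sigma(\Ga)=2$.
\end{theorem}

\begin{proof}
Suppose that (3) holds for $s$, and that an invariant $f$ separates two points of a product $\prod X_i$ of affine $G$-varieties. Then $f\in\bigotimes C_i$ for some finite dimensional submodules $C_i\subseteq\kk[X_i]$. So $f$ is the pullback of a multilinear invariant on $\bigoplus C_i^*$ along the equivariant evaluation maps $X_i\to C_i^*$. The images of the two points are separated, hence separated by an invariant involving at most $s$ summands. Its pullback depends on at most $s$ factors. This proves the first assertion. Now \cite[Theorem 1(3)]{DES} says that (3) holds for $\Ga$ with $s=2$. The product of two affine lines with the translation action shows that $\sigma(\Ga)>1$.

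Suppose that $\dim R_u(G)\ge2$, and let $N\ge2$. Take $U_0=U_1=\kk^N$, let $M$ consist of the diagonal matrices of trace zero, and let $T$ be trivial. Propositions \ref{prop-key} and \ref{prop-remove}(b) give a morphism
\[\iota\colon U\longrightarrow\widetilde V_0\oplus\widetilde V_1\oplus\dots\oplus\widetilde V_N\]
to a direct sum of representations of $G$, which pulls the ring of $G$-invariants back onto $\kk[U]^M$. Its component in $\widetilde V_0=E\oplus Y^*$ is constant, and for $j\geq1$ its component in $\widetilde V_j$ depends only on $(x_j,y_j)$.

Consider the points $u,u'\in U$ with $x=(1,\dots,1)$, and with $y=0$ and $y=(1,0,\dots,0)$, respectively. They are separated by $\sum_iy_i\prod_{j\ne i}x_j$. For any $j$, an element of $M$ moves $u'$ to a point which differs from $u$ only in the coordinate $y_j$. So a $G$-invariant which does not involve $\widetilde V_j$ cannot separate $\iota(u)$ and $\iota(u')$. Hence $\sigma(G)\ge N$ for every $N$.

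Suppose that $\dim R_u(G)\le1$. Proposition \ref{prop-roberts}, with $Z$ as an additional summand, gives $\sigma(G)\le\sigma(G')$. We may therefore assume that $G$ is reductive. We follow the strategy of \cite[Lemma 5.9]{DomokosSzabo}, using the moment map to control closed orbits, and we make no attempt to optimise the bound.

Embed a countable field of definition of $G$ in $\BC$. Any given representations and points are defined over a finitely generated extension of this field, to which the embedding extends, and invariants commute with field extensions. So we may assume that $\kk=\BC$. We show that
\[\sigma(G)\le\kappa(G)+4\dim G.\]

Let $V=\bigoplus V_i$, and write $v_J$ for the projection of $v\in V$ to the summands indexed by $J$. Give each $V_i$ a Hermitian inner product invariant under a maximal compact subgroup of $G$. Let $\mu_i$ be its moment map, which takes values in a real vector space of dimension $\dim G$. By the theorem of Kempf and Ness \cite{KempfNess}, an orbit in $V$ is closed if and only if it contains a point $v$ with $\sum\mu_i(v_i)=0$.

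Let $v$ be such a point, and put $m_i=\mu_i(v_i)$. Choose a basis of the span of the $m_i$ from among them. The negative of the sum of this basis is the sum of the remaining $m_i$. By Carath\'eodory's theorem, it is a non-negative combination of at most $\dim G$ of them. We obtain a set $J(v)$ of at most $2\dim G$ indices such that the $m_j$ with $j\in J(v)$ generate the whole span as a convex cone. For any $J\supseteq J(v)$ the vector $-\sum_{j\in J}m_j$ lies in this cone, so there are $a_j>0$ with $\sum_{j\in J}a_jm_j=0$. Rescaling the inner products by the $a_j$, we see that $v_J$ has a closed orbit.

Now let $v,w\in V$ agree on all invariants involving at most $\kappa(G)+4\dim G$ summands. Invariants are constant on orbit closures, so we may assume that both $v$ and $w$ are zeros of $\sum\mu_i$. Let $J$ be the union of $J(v)$, $J(w)$ and any set of at most $\kappa(G)$ indices. The orbits of $v_J$ and $w_J$ are closed and are not separated, so they coincide. Hence the sets $\{g\in G\mid gv_i=w_i\}$ are closed cosets, any $\kappa(G)$ of which have a common point. They all have a common point, and so $w\in Gv$.
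\end{proof}

The representations constructed in section \ref{section-pullback} are very large. It remains open in which dimension the separating degree of $\mathbb{G}_a^2$ first becomes unbounded. We also leave open whether Theorem \ref{thm-universal} holds for disconnected $H$.

\end{document}
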